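# The Milnor–Wood polytope and the Cayley correspondence for periodically graded Lie algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider Higgs pairs for an arbitrary periodic grading of a complex semisimple Lie algebra. We determine the convex hull of the degrees of semistable pairs: it is a polytope spanned by graded $\mathfrak{sl}_2$-triples. Over every face of this polytope we construct a Cayley correspondence and prove that it is an isomorphism of moduli spaces. For the Toledo invariant of García-Prada and González, this gives the sharp upper bound for all gradings and describes both extremal loci. It also removes both hypotheses of their Cayley isomorphism.

## 1. Introduction

Let $X$ be a compact Riemann surface of genus $g\ge2$ with canonical bundle $K$, and fix a square root $K^{1/2}$. Let $G$ be a connected complex semisimple group with Killing form $(\cdot,\cdot)$, and let
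$$\mathfrak g=\bigoplus_{j\in\mathbb Z/m}\bar{\mathfrak g}_j$$
be any periodic grading, inner or outer. Let $H\subset G$ be the connected subgroup with Lie algebra $\mathfrak h=\bar{\mathfrak g}_0$, and put $W=\bar{\mathfrak g}_1$. An *$(H,W)$-pair* consists of a holomorphic $H$-bundle $E$ and a section $\varphi\in H^0(E(W)\otimes K)$. We write $\mathcal M(H,W)$ for the moduli space of polystable pairs [Sch].

Call an element of $\mathfrak h$ *real* (resp. *rational*) if it lies in the real (resp. rational) span of the cocharacters of some maximal torus. Let $\mathfrak z$ be the space of real central elements of $\mathfrak h$. For $\zeta\in\mathfrak z$, let $\deg_\zeta E$ be the degree of $E$ with respect to the character $(\zeta,\cdot)$. Define $d(E)\in\mathfrak z$ by $(\zeta,d(E))=\deg_\zeta E$.

### 1.1. Known results

García-Prada and González [GG] treat the gradings induced by a $\mathbb Z$-grading $\mathfrak g=\mathfrak g_{1-m}\oplus\dots\oplus\mathfrak g_{m-1}$. Then $H=G_0$ and $W=\mathfrak g_1\oplus\mathfrak g_{1-m}$. Their *Toledo invariant* is $\tau=\kappa\deg_{\zeta_0}E$, where $\zeta_0$ is the grading element and $\kappa$ is the squared length of a longest root in $\mathfrak g_1$.

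Take an $\mathfrak{sl}_2$-triple $(h,e,f)\in\mathfrak g_0\times\mathfrak g_1\times\mathfrak g_{-1}$ with $e$ in the open $G_0$-orbit. The *Toledo rank* is $\operatorname{rk}_T=\kappa(\zeta_0,h/2)$, and the grading is *JM-regular* if $h=2\zeta_0$. The following results are known.

* The lower bound $\tau\ge-(2g-2)\operatorname{rk}_T$ holds for all these gradings [GG, §3.4].
* An upper bound is proved for $m=2$ [BGR], for Higgs fields with values in $\mathfrak g_1$ [BCGT], and for the quaternionic grading, which has $m=3$ and $\dim\mathfrak g_2=1$ [GG, §5].
* For JM-regular gradings, the locus attaining the lower bound injects into a moduli space of $K^m$-twisted $(C,V)$-pairs. This Cayley map is shown to be an isomorphism under the further hypothesis that $(C,V)$ is a Vinberg pair [GG, §4.2].
* Without JM-regularity, the extremal locus is described for $m=2$ [BGR] and for Higgs fields with values in $\mathfrak g_1$ [BCGT].
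* Bronstein, Davalo and Li recently proved a Cayley correspondence, with twist $K^{3/2}$, for the upper extremal locus of the quaternionic grading [BDL, Theorem 3].

Related results are the Cayley correspondence for magical triples [BCGGO] and the degree criteria for certain $4$-cyclic Higgs bundles in [LZ].

### 1.2. New results

A *graded triple* is a triple $(h,e,f)\in\bar{\mathfrak g}_0\times\bar{\mathfrak g}_1\times\bar{\mathfrak g}_{-1}$, possibly zero, with $[h,e]=2e$, $[h,f]=-2f$ and $[e,f]=h$. Conjugacy classes of graded triples correspond to nilpotent $H$-orbits in $W$, and there are finitely many. Let $\pi$ be the orthogonal projection of $\mathfrak h$ onto its centre. Put
$$\Pi=\operatorname{conv}\{\pi(h/2)\}\subset\mathfrak z,\qquad r(\zeta)=\max\,(\zeta,h/2),$$
where $(h,e,f)$ runs over all graded triples.

**Theorem A.** *For every rational $\zeta\in\mathfrak z$, every semistable $(H,W)$-pair satisfies*
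$$\deg_\zeta E\ge-(2g-2)\,r(\zeta),$$
*and some polystable pair attains equality. Equivalently, the convex hull of the degrees $d(E)$ of semistable pairs is exactly $-(2g-2)\Pi$.*

Let $\mathcal M_\zeta\subset\mathcal M(H,W)$ be the locus where equality holds. It is a union of connected components. As $\zeta$ varies, these are the loci lying over the faces of the polytope.

We show in Proposition 2.3 that, among the nilpotent orbits attaining $r(\zeta)$, there is one, $\mathcal O_\zeta$, that lies in the closure of each of the others. Fix a graded triple $(h,e,f)$ with $e\in\mathcal O_\zeta$. Let $C\subset H$ be its centraliser, and let $s$ be the orthogonal projection of $\zeta$ onto $\mathfrak c=\operatorname{Lie}C$. Put
$$V=\{v\in W:[f,v]=[s,v]=0\}=\bigoplus_{k\ge0}V_k,$$
where $h$ acts on $V_k$ by $-k$. A *$(C,V)$-pair* consists of a $C$-bundle $E_C$ and a section
$$\psi\in\bigoplus_kH^0\big(E_C(V_k)\otimes K^{1+k/2}\big).$$

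Let $\gamma:\mathbb C^*\to H$ be the cocharacter with derivative $h$, and let $\mathcal K$ be the frame bundle of $K^{-1/2}$. Extending $E_C\times_X\mathcal K$ along $(c,t)\mapsto c\gamma(t)$ gives an $H$-bundle $E$. Set
$$\Psi(E_C,\psi)=(E,\,e+\psi).$$
This is a restriction of the global Slodowy map of Collier and Sanders [CS].

**Theorem B.** *Let the periodic grading and the rational element $\zeta\in\mathfrak z$ be arbitrary. A $(C,V)$-pair is semistable (resp. polystable) if and only if its image under $\Psi$ is. Moreover, $\Psi$ induces an isomorphism of moduli spaces*
$$\mathcal M(C,V)\xrightarrow{\ \sim\ }\mathcal M_\zeta .$$

Taking $\zeta=\pm\zeta_0$ gives the following improvement of [GG].

**Theorem C.** *Consider any grading as in §1.1.*

1. *Semistable pairs satisfy*
$$-(2g-2)\operatorname{rk}_T\le\tau\le(2g-2)\,\kappa\,r(-\zeta_0).$$
*Both bounds are attained, and Theorem B describes both extremal loci.*

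2. *Let $(h,e,f)$ be the triple of §1.1 and $C$ its centraliser in $G_0$. With no further hypothesis, the lower extremal locus is isomorphic to the moduli space of $K^m$-twisted $(C,V)$-pairs, where*
$$V=\{v\in\mathfrak g_{1-m}:[h,v]=2(1-m)v\}.$$
*In particular, the Cayley map of [GG] is always an isomorphism.*

3. *Let $m=3$. Take a triple $(h,e,f)\in\mathfrak g_0\times\mathfrak g_{-2}\times\mathfrak g_2$ with $e$ in the open orbit, and let $C$ be its centraliser in $G_0$. The sharp upper bound is $\tau\le(g-1)\kappa\,(h,h)$. The upper extremal locus is isomorphic to the moduli space of $K^{3/2}$-twisted $(C,V)$-pairs, where $V=\{v\in\mathfrak g_1:[h,v]=-v\}$.*

4. *Let $G=\mathrm{SL}_n$, graded by blocks of sizes $n_0,\dots,n_{m-1}$, so that $\tau=2\sum_jj\deg E_j$. For $k\ge1$, let $a_k$ and $b_k$ be the largest integers in $[0,m/2]$ such that $n_j\ge k$ for all $j\ge m-a_k$ and for all $j<b_k$, respectively. Then*
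$$\max\tau=(2g-2)\sum_{k\ge1}\ \max_{\substack{0\le a\le a_k\\0\le b\le b_k}}\left(mab-\binom{a+b+1}{3}\right).$$

For the quaternionic grading, part 3 recovers the upper bound of [GG] and the correspondence of [BDL]. For $m\ge4$ the upper bound is in general not governed by $\mathfrak g_{1-m}$. For example, with block sizes $(1,1,1,1)$, a triple with $0\neq e\in\mathfrak g_{-3}$ gives $\tau=3(2g-2)$. The maximum is $6(2g-2)$, attained by
$$(E_0,E_1,E_2,E_3)=(K^{-1/2},K^{-3/2},K^{3/2},K^{1/2}).$$

The use of relative invariants to bound degrees comes from [BGR, BCGT]. We replace their orbit decomposition by the Kempf–Hesselink stratification, applied at the generic point of $X$ as in [RR]. The main new steps are the description of the strata in §2 and Step 3 of §4. That step shows that a maximally destabilising filtration must come from $C$, so no Hitchin–Kobayashi correspondence for $(C,V)$ is needed.

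## 2. Invariant theory

### 2.1. Notation and standard facts

For a real element $x$ and a representation $U$, write $U^{x\le a}$, $U^{x<a}$ and $U^{x=a}$ for the corresponding sums of eigenspaces. Put $U^x=U^{x=0}$, and $t^x=\exp(x\log t)$ for $t>0$. Let $L_x\subset P_x\subset H$ be the Levi and parabolic subgroups with Lie algebras $\mathfrak h^x$ and $\mathfrak h^{x\le0}$. We also write $W^f=W\cap\ker\operatorname{ad}f$.

A *Levi pair* is a pair $(Z_H(A),W^A)$, where $A\subset H$ is a torus. An example is $(L_x,W^x)$. A Levi pair is attached to the graded reductive algebra $\mathfrak g^A$, on which we keep the form of $\mathfrak g$. **In §2.1, §2.2 and §3, $(H,W)$ may be any Levi pair.**

We use the following facts from [V1, V2].

**(V)** The nilpotent elements of $W$ form the fibre of $W\to W/\!/H$ over $0$, and they fall into finitely many orbits. Each nilpotent $e\in W$ lies in a graded triple, unique up to conjugation by the stabiliser $H_e$. The group $H_e$ is the semidirect product of the reductive centraliser of the triple and a normal unipotent subgroup.

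For a graded triple, $\mathfrak{sl}_2$-theory gives
$$W=[\mathfrak h,e]\oplus W^f,\qquad W^f\subset W^{h\le0},\qquad[\mathfrak h^h,e]=W^{h=2}.\tag{2.1}$$
In particular, $H\cdot(e+W^f)$ is dense in $W$.

Let $\zeta\in\mathfrak z$ be rational. A polynomial $F$ on $W$ has *weight* $N\zeta$ if $F(aw)=\chi(a)F(w)$ for a character $\chi$ of $H$ with differential $N(\zeta,\cdot)$. A point $w$ is *$\zeta$-semistable* if $F(w)\ne0$ for some such $F$ with $N>0$. In that case
$$(\zeta,x)=0\ \text{ if }x\in\mathfrak h\text{ and }[x,w]=0,\qquad(\zeta,x)\le0\ \text{ if }x\text{ is real and }w\in W^{x\le0}.\tag{2.2}$$
For the second assertion, note that $F(t^xw)=t^{N(\zeta,x)}F(w)$ converges as $t\to\infty$.

For rational $s\in\mathfrak h$, let $Z_s\subset W^s$ be the $(\zeta-s)$-semistable locus for $L_s$. Put
$$Y_s=Z_s+W^{s<0},\qquad S_s=H\cdot Y_s.$$
Call $s$ an *index* if $Z_s\neq\emptyset$. We use the Kempf–Hesselink–Kirwan–Ness stratification in the following form; see [Kir, §§12–13] and, for linear actions with a character, [Ho, §2].

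**(K)** There are finitely many conjugacy classes of indices. The sets $S_s$, one for each class, are locally closed and partition $W$. Each $Y_s$ is $P_s$-stable, and $H\times_{P_s}Y_s\to S_s$ is an isomorphism.

All these sets are stable under scaling. Exactly one stratum is dense, and it is open.

### 2.2. The semistable locus is induced from a Slodowy slice

Let $\tilde H=H\times\mathbb C^*$ act on $W$ by $(a,t)w=t^{-2}aw$.

**Lemma 2.1.** *Suppose the $\zeta$-semistable locus $Z\subset W$ is nonempty. Then there is a graded triple $(h,e,f)$, with centraliser $C$ and cocharacter $\gamma$, such that the following hold with $r=(\zeta,h/2)$.*

*(a) We have $Z=\{F\ne0\}$ for a homogeneous polynomial $F$ of weight $N\zeta$ and degree $Nr$, for some $N>0$. The point $e$ lies in $Z$, and in the closure of every nilpotent orbit contained in $Z$.*

*(b) We have $H_e=C$. With $\tilde C=\{(c\gamma(t),t)\}\cong C\times\mathbb C^*$, the action map*
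$$H\times_C(e+W^f)=\tilde H\times_{\tilde C}(e+W^f)\longrightarrow Z$$
*is an isomorphism.*

*(c) If $y$ is real and $w\in Z\cap W^{y\le1}$, then $(\zeta,y)\le r$. Equality holds if and only if the component of $w$ in $W^{y=1}$ lies in $Z$.*

*(d) Every graded triple $(h',e',f')$ satisfies $(\zeta,h'/2)\le r$, with equality if and only if $e'\in Z$.*

*Proof.* The good quotient $Q=Z/\!/H$ is irreducible and projective over $W/\!/H$ [Ho, §2]. Scaling acts compatibly on both varieties. By (V), the fibre of $Q$ over $0$ is finite. The set of points of $W/\!/H$ with infinite fibre is closed, is stable under scaling, and does not contain $0$. It is therefore empty, and $Q\to W/\!/H$ is finite.

Thus $Q$ is affine, and $\mathbb C[Q]$ is a graded domain, finite over $\mathbb C[W]^H$. Its grading is bounded below and has finite-dimensional pieces. Being a domain, it has no elements of negative degree, and its degree zero part is $\mathbb C$. So scaling contracts $Q$ to a unique fixed point $q$, and the finite fibre over $0$ is $\{q\}$.

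Choose a polynomial $F$ of weight $N\zeta$, with $N>0$, that does not vanish at $q$. Passing to a homogeneous component, we may assume $F$ is homogeneous. Its nonvanishing locus in $Q$ is a scaling-stable neighbourhood of $q$, hence all of $Q$. So $Z=\{F\neq0\}$, and $Z$ is affine.

Let $He$ be the unique orbit over $q$ that is closed in $Z$. It is nilpotent and lies in the closure of every nilpotent orbit in $Z$. Complete $e$ to a graded triple. The identity $F(t^{h/2}e)=F(te)$ gives $\deg F=Nr$. This proves (a).

The orbit $He$ is affine, so $H_e$ is reductive by Matsushima's criterion. By (V), $H_e=C$. Hence $\tilde H_e=\tilde C$ and $\tilde He=He$. The element $(\gamma(t),t)$ acts on $W^f\cap W^{h=-k}$ by $t^{-k-2}$, so it contracts $e+W^f$ to $e$ as $t\to\infty$. Since $Z$ is open and $\tilde H$-stable, $e+W^f\subset Z$.

The map in (b) is thus an equivariant map of smooth affine $\tilde H$-varieties, both having only constant invariants. It is étale at $[1,e]$ by (2.1), and it maps the closed orbit of $[1,e]$ bijectively onto the closed orbit of $e$. By Luna's fundamental lemma [Lu], such a map is, on a saturated neighbourhood of the orbit, the pullback of an étale map of quotients. Both quotients are points, so the map is an isomorphism.

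For (c), let $w_1$ be the component of $w$ in $W^{y=1}$. As $t\to\infty$,
$$t^{N((\zeta,y)-r)}F(w)=F(t^{-1}t^yw)\longrightarrow F(w_1),$$
which gives both assertions.

For (d), the slice $e'+W^{f'}$ meets $Z$ by (2.1). Apply (c) to a point of the intersection, with $y=h'/2$. ∎

For each index $s$, apply Lemma 2.1 to $(L_s,W^s)$ and $\zeta-s$. This gives a graded triple $(h_s,e_s,f_s)$ commuting with $s$, and a polynomial $F_s$ on $W^s$ with $Z_s=\{F_s\neq0\}$. We have $(s,h_s)=([s,e_s],f_s)=0$. Hence $F_s$ has weight $N(\zeta-s)$ and degree $Nr_s$, where
$$r_s=(\zeta,h_s/2).$$

### 2.3. The open stratum

In this subsection $(H,W)$ is the pair of §1. The next lemma is standard; compare [BCGT, Proposition 2.8].

**Lemma 2.2.** *For every graded triple there is an $L_h$-semi-invariant polynomial $D$ on $W$, of weight $h$, with $D(e)\ne0$.*

*Proof.* For $w\in W^{h=2}$ put
$$D(w)=\prod_{k\ge1}\det\big((\operatorname{ad}w)^k:\mathfrak g^{h=-k}\to\mathfrak g^{h=k}\big)^k,$$
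and extend $D$ to $W$ by projection. Then $D(e)\neq0$. The character of $D$ has differential
$$x\mapsto\sum_{k\in\mathbb Z}k\operatorname{tr}(\operatorname{ad}x|_{\mathfrak g^{h=k}})=(h,x).\qquad∎$$

**Proposition 2.3.** *Let $s$ be an index of the open stratum.*

*(a) We have $r_s=r(\zeta)$. The orbit $\mathcal O_\zeta:=He_s$ lies in the closure of every nilpotent orbit attaining $r(\zeta)$.*

*(b) If $s'$ is an index of any other stratum, then $r_{s'}<r(\zeta)$.*

*(c) The centraliser $C$ of $(h_s,e_s,f_s)$ in $H$ lies in $L_s$, and $s$ is the orthogonal projection of $\zeta$ onto $\mathfrak c$.*

*Proof.* (a) Let $(h',e',f')$ be a graded triple. By (2.1) there is a point $w\in(e'+W^{f'})\cap S_s$. After conjugating $s$, we have $w\in Y_s$.

The group $P_s\cap P_{h'}$ contains a maximal torus of $H$. So there are $p\in P_s$ and $u$ in the unipotent radical of $P_{h'}$ such that $\operatorname{Ad}(p)s$ commutes with $\operatorname{Ad}(u)h'$. Replace $s$ by $\operatorname{Ad}(u^{-1}p)s$ and $w$ by $u^{-1}w$. We then have
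$$[s,h']=0,\qquad w\in Y_s\cap(e'+W^{h'<2}).$$
In particular $e'\in W^{s\le0}$. Lemma 2.2 and the argument for (2.2) give $(s,h')\le0$.

Let $w_0$ and $e'_0$ be the components of $w$ and $e'$ in $W^s$. Then $w_0\in Z_s\cap(e_0'+W^{h'<2})$. Lemma 2.1(c), applied to $(L_s,W^s)$, gives $(\zeta-s,h'/2)\le r_s$. Adding the two inequalities yields $(\zeta,h'/2)\le r_s$. Thus $r_s=r(\zeta)$.

If equality holds, then $e'_0\in Z_s$. The element $e_0'=\lim_{t\to\infty}t^se'$ is nilpotent and lies in $\overline{He'}$. By Lemma 2.1(a), $e_s\in\overline{He'}$.

(b) If $r_{s'}=r(\zeta)$, then $e_s\in\overline{He_{s'}}$ by (a). Since $S_s$ is open and $H$-stable, $e_{s'}\in S_s$. Hence $S_{s'}=S_s$.

(c) By (K), the stabiliser of $e_s\in Y_s$ lies in $P_s$, so $C\subset P_s$. Also $s\in\mathfrak c$. The weights of $s$ on the reductive algebra $\mathfrak c$ are nonpositive and symmetric about $0$, so they vanish. For $c\in C$ we get
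$$\operatorname{Ad}(c)s-s\in\mathfrak c\cap\mathfrak h^{s<0}=0.$$
Thus $C\subset L_s$. Finally, $\zeta-s$ is orthogonal to $\mathfrak c$ by (2.2). ∎

The data $s$, $C$ and $V$ of §1.2 are therefore those of the open stratum, with $V=(W^s)^f$.

## 3. Filtrations and a degree identity

We define stability simultaneously for $(R,U)=(H,W)$ and $(R,U)=(C,V)$.

A *filtration* $(x,\sigma)$ of a pair $(E,\varphi)$ consists of a real element $x\in\mathfrak r$ and a reduction $E_\sigma$ of $E$ to $R\cap P_x$ for which $\varphi$ takes values in $U^{x\le0}$. We identify filtrations that differ by conjugating $x$. The *degree* of the filtration is $\deg(x,\sigma)=\deg_xE_\sigma$. Projecting to $R\cap L_x$ and $U^x$ gives the *graded pair* $\operatorname{gr}_\sigma(E,\varphi)$.

The filtration *splits* if $E_\sigma$ reduces to $R\cap L_x$ so that $\varphi$ takes values in $U^x$. We have $(R\cap P_x)/(R\cap L_x)\cong x+\mathfrak r^{x<0}$. So a splitting is the same as a holomorphic section $\xi$ of $E_\sigma(x+\mathfrak r^{x<0})$ with $[\xi,\varphi]=0$.

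A pair is *semistable* if all its filtrations have nonnegative degree. It is *polystable* if, in addition, all filtrations of degree zero split. When $R$ is disconnected we allow every real $x$, not only those invariant under $\pi_0(R)$. This is needed, for example, to make the $\mathrm O_2$-bundle $M\oplus M^{-1}$ unstable when $\deg M\neq0$.

The moduli space is the separated scheme that corepresents families of semistable pairs. Its closed points are the isomorphism classes of polystable pairs.

**Proposition 3.1.** *Let $\zeta\in\mathfrak z$ be rational. Let $(E,\varphi)$ be any $(H,W)$-pair, and let $S_s$ be the stratum containing the generic value of $\varphi$. There is a filtration $(s,\sigma)$ whose graded Higgs field $\varphi_0$ lies generically in $Z_s$. If $\Delta$ is the divisor of zeros of $F_s(\varphi_0)$, then*
$$\deg_\zeta E+(2g-2)r_s=\deg(s,\sigma)+\tfrac1N\deg\Delta.\tag{3.1}$$

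*Proof.* Over the open set where $\varphi$ lies in $S_s$, the equivariant, scaling-invariant map $S_s\to H/P_s$ from (K) defines $\sigma$. It extends over $X$ because $H/P_s$ is projective. By continuity, $\varphi$ takes values in $W^{s\le0}$ everywhere. Now $F_s(\varphi_0)$ is a nonzero holomorphic section of a line bundle of degree
$$N\deg_{\zeta-s}E_\sigma+Nr_s(2g-2).$$
Equating this with $\deg\Delta$ gives (3.1). ∎

Next we need a form of the Harder–Narasimhan filtration. The variational description is familiar (see [HL]), and we include a proof.

**Lemma 3.2.** *Let $(E,\varphi)$ be an $(H,W)$-pair.*

*(a) If it is semistable and $\deg(x,\sigma)=0$, then $\operatorname{gr}_\sigma(E,\varphi)$ is semistable.*

*(b) If it is not semistable, it has a filtration $(x,\sigma)$ of negative degree such that $\deg(y,\sigma')\ge-(x,y)$ for every filtration $(y,\sigma')$ of $\operatorname{gr}_\sigma(E,\varphi)$.*

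*Proof.* Let $(x,\sigma)$ be a filtration and $(y,\sigma')$ a filtration of its graded pair. For small $\varepsilon>0$, the group $P_{x+\varepsilon y}$ is the preimage of $L_x\cap P_y$ in $P_x$, and
$$W^{x+\varepsilon y\le0}=W^{x<0}\oplus(W^x)^{y\le0}.$$
We therefore obtain a filtration $(x+\varepsilon y,\sigma'')$ of $(E,\varphi)$ with
$$\deg(x+\varepsilon y,\sigma'')=\deg(x,\sigma)+\varepsilon\deg(y,\sigma').\tag{3.2}$$
This proves (a).

For (b), we claim that $\deg(x,\sigma)+\frac12(x,x)$ attains a minimum on the set of filtrations. Granting this, the minimum is negative, as one sees by rescaling a filtration of negative degree. So a minimiser has negative degree. Applying (3.2) to the minimiser and differentiating at $\varepsilon=0$ gives $\deg(y,\sigma')+(x,y)\ge0$.

To prove the claim, fix a maximal torus and a Borel subgroup $T\subset B\subset H$. Let $\mathfrak t^+$ be the closed chamber of real $x\in\operatorname{Lie}T$ with $B\subset P_x$. On a curve, every parabolic reduction refines to a Borel reduction. So every filtration is given by some $x\in\mathfrak t^+$ and some $B$-reduction $\beta$.

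For fixed $\beta$, consider the smallest $B$-submodule of $W$ in which $\varphi$ takes values. The admissible $x\in\mathfrak t^+$ are those on which all its weights are nonpositive. They form a rational polyhedral cone, and only finitely many cones occur.

Fix one cone, with integral generators $x_1,\dots,x_n$. For a suitable fixed integer $N>0$, the number $-N\deg(x_i,\beta)$ is the degree of a line subbundle of a fixed vector bundle. That bundle is associated with the irreducible representation of extremal weight $-N(x_i,\cdot)$. Hence the vectors $(N\deg(x_i,\beta))_i$ are integral and bounded below.

By Dickson's lemma, each of these vectors dominates one of finitely many minimal ones. So it suffices to consider finitely many $\beta$. For each of them, we minimise a linear function plus $\frac12(x,x)$ on a closed cone, and the minimum exists. ∎

**Lemma 3.3.** *Extension of structure group from $(L_s,W^s)$ to $(H,W)$ preserves polystability and semistability.*

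*Proof.* Choose a compact conjugation $w\mapsto-w^*$ of $\mathfrak g$ that sends $\bar{\mathfrak g}_j$ to $\bar{\mathfrak g}_{-j}$ and satisfies $s^*=s$. By the Hitchin–Kobayashi correspondence [GGM, Theorem 2.24], a pair is polystable if and only if it has a metric whose curvature $\Theta$ satisfies $\Theta+[\varphi,\varphi^*]=0$. For $w\in W^s$ we have $[w,w^*]\in\mathfrak h^s$. Thus a solution for $(L_s,W^s)$ is also a solution for $(H,W)$, and polystability is preserved.

A semistable pair degenerates isotrivially to a polystable one, by the Jordan–Hölder reduction [GGM]. Semistability is open in families [Sch], so it is preserved as well. ∎

## 4. Proofs of Theorems A and B

For a semistable pair, the right side of (3.1) is nonnegative. Since $r_s\le r(\zeta)$ for every index $s$, this proves the inequality in Theorem A. We next prove Theorem B and then deduce sharpness.

Let $s$ be the index of the open stratum, and write
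$$L=L_s,\quad\eta=\zeta-s,\quad Z=Z_s,\quad F=F_s,\quad r=r(\zeta).$$
Let $(h,e,f)$, $C$ and $V$ be as in §1.2. Note that $\mathfrak c$ is orthogonal to both $h$ and $\eta$.

### Step 1. The correspondence before imposing stability

Let $\Psi_L$ be the construction $\Psi$ with structure group $L$ in place of $H$. For an $L$-bundle $E$, the bundle $E(W^s)\otimes K$ is associated with the $(L\times\mathbb C^*)$-bundle $E\times_X\mathcal K$. By Lemma 2.1(b),
$$Z\cong(L\times\mathbb C^*)\times_{\tilde C}(e+V).$$
So a Higgs field with values everywhere in $Z$ is the same as a reduction of $E\times_X\mathcal K$ to $\tilde C\cong C\times\mathbb C^*$, together with a section of the associated bundle with fibre $V$.

The reduced bundle has the form $E_C\times_X\mathcal K$. Since $\mathbb C^*$ acts on $V_k$ with weight $-k-2$, the associated bundle is $\bigoplus_kE_C(V_k)\otimes K^{1+k/2}$.

Thus $\Psi_L$ is an equivalence between $(C,V)$-pairs and $(L,W^s)$-pairs with values everywhere in $Z$. The same argument applies to families. For such a pair, $F(\varphi)$ has no zeros, so
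$$\deg_\eta E=-(2g-2)r.\tag{4.1}$$

### Step 2. Comparing filtrations

Let $(E,\varphi)=\Psi_L(E_C,\psi)$. In this step, parabolic subgroups are taken in $L$. Since $\mathfrak c$ commutes with $e$ and $h$, a filtration of $(E_C,\psi)$ induces one of $(E,\varphi)$. The two have the same degree, because $(h,\mathfrak c)=0$.

**Claim 1.** *Every filtration $(x,\sigma)$ of $(E,\varphi)$ satisfies $(\eta,x)\le0$. If $(\eta,x)=0$, it is induced by a filtration of $(E_C,\psi)$.*

The inequality is (2.2). Suppose $(\eta,x)=0$. Trivialise $E_C$ and $\mathcal K$ near a point of $X$. At that point write $\sigma=aP_x$, $x'=\operatorname{Ad}(a)x$ and $\varphi=w\in e+V$.

The limit of $t^{x'}w$ as $t\to\infty$ exists. It lies in $Z$, because $F(t^{x'}w)$ is constant. Applying the equivariant projection $Z\cong L\times_C(e+V)\to Le$, we find that $t^{x'}e$ converges to a point $e_0\in Le$. In particular $e\in W^{x'\le0}$ and $[x',e_0]=0$.

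The tangent space of $Le\cap W^{x'\le0}$ at $e_0$ is contained in
$$[\mathfrak l,e_0]\cap W^{x'\le0}=[\mathfrak l^{x'\le0},e_0].$$
This is the tangent space of the smooth subvariety $P_{x'}e_0$. Hence $Le\cap W^{x'\le0}$ and $P_{x'}e_0$ agree near $e_0$. It follows that $t^{x'}e\in P_{x'}e_0$ for large $t$, and so $e\in P_{x'}e_0$. We can therefore change $a$ within its coset so that $x'$ fixes $e$, that is, $x'\in\mathfrak c$.

So $\sigma$ takes values in
$$\mathcal F=\{aP_x:\operatorname{Ad}(a)x\in\mathfrak c\}\subset L/P_x.$$
A Cartan subalgebra of $\mathfrak c$ contains only finitely many $L$-conjugates of $x$. Hence $\mathcal F$ is a finite union of orbits $C/(C\cap P_{x'})$ with $x'\in\mathfrak c$. These orbits are projective, hence closed, and $\gamma(\mathbb C^*)$ fixes them pointwise.

Since $X$ is connected, $\sigma$ is a section of $E_C(C/(C\cap P_{x'}))$ for a single $x'$. For this reduction, $\psi=\varphi-e$ takes values in $V^{x'\le0}$. This proves Claim 1.

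### Step 3. $\Psi_L$ preserves semistability and polystability

**Claim 2.** *Let $(x,\sigma)$ be a filtration of $(E,\varphi)=\Psi_L(E_C,\psi)$. Suppose there is $c\ge0$ such that $\deg(y,\sigma')\ge-c(x,y)$ for every filtration $(y,\sigma')$ of $\operatorname{gr}_\sigma(E,\varphi)$. Then $(\eta,x)=0$.*

Apply Proposition 3.1 to $\operatorname{gr}_\sigma(E,\varphi)$, using the Levi pair $(L\cap L_x,\,W^s\cap W^x)$ and the central element $\eta$. We obtain an index $y$, a filtration $(y,\sigma')$, and a graded triple $(h',e',f')$ commuting with $s$, $x$ and $y$. Passing to the graded pair does not change $\deg_\eta$. So (3.1) and (4.1) give
$$(2g-2)\big((\eta,h'/2)-r\big)\ \ge\ \deg(y,\sigma')\ \ge\ -c(x,y).$$

The point $e'$ is $(\eta-y)$-semistable for $L\cap L_x\cap L_y$, and $x$ fixes it. By (2.2), $(x,y)=(x,\eta)$, which is nonpositive by Claim 1. Hence $(\eta,h'/2)\ge r$.

Lemma 2.1(d), applied to $(L,W^s)$ and $\eta$, now shows that $e'\in Z$. Since $x$ fixes $e'$, (2.2) gives $(\eta,x)=0$. This proves Claim 2.

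Let $(E_C,\psi)$ be semistable, and suppose $(E,\varphi)$ is not. Lemma 3.2(b) gives a filtration of negative degree satisfying the hypothesis of Claim 2 with $c=1$. By the two claims it is induced from $(E_C,\psi)$, a contradiction. So $(E,\varphi)$ is semistable.

Now let $(E_C,\psi)$ be polystable. By Lemma 3.2(a), any degree zero filtration of $(E,\varphi)$ satisfies the hypothesis of Claim 2 with $c=0$. It is therefore induced by a degree zero filtration of $(E_C,\psi)$. The latter splits, hence so does the former. So $(E,\varphi)$ is polystable.

### Step 4. Stability for $\Psi$

By Step 3 and Lemma 3.3, $\Psi$ preserves semistability and polystability. Conversely, suppose $\Psi(E_C,\psi)$ or $\Psi_L(E_C,\psi)$ is semistable. Then so is $(E_C,\psi)$, since its filtrations induce filtrations of the same degree.

Suppose $\Psi(E_C,\psi)$ is polystable, and let $(x,\sigma)$ be a degree zero filtration of $(E_C,\psi)$. The induced filtration is split by a section $\xi$ with values in $x+\mathfrak h^{x<0}$ and with $[\xi,e+\psi]=0$.

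The element $s$ commutes with $C$, $\gamma$ and $e+\psi$. So the component $\xi_0$ of $\xi$ of $s$-weight zero is globally defined and has the same two properties. By Lemma 2.1(b), the stabiliser in $L$ of any point of $e+V$ lies in $C$. Hence $\xi_0$ takes values in $x+\mathfrak c^{x<0}$ and splits $(x,\sigma)$. So $(E_C,\psi)$ is polystable.

Finally, $s$ is centralised by $C$ and acts trivially on $V$. Thus both $s$ and $-s$ define filtrations of any $(C,V)$-pair, and semistability forces $\deg_sE_C=0$. Together with (4.1), this shows that $\Psi$ sends semistable pairs to pairs with $\deg_\zeta E=-(2g-2)r$.

### Step 5. The inverse

Let $(E,\varphi)$ be a semistable $(H,W)$-pair with $\deg_\zeta E=-(2g-2)r$. By (3.1) and Proposition 2.3(b), its generic stratum is the open stratum $S_s$, and
$$\deg(s,\sigma)=0,\qquad\Delta=0.$$
So $\varphi$ lies everywhere in $S_s$, and $\varphi_0$ lies everywhere in $Z$. Define
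$$\Gamma(E,\varphi)=\Psi_L^{-1}\big(\operatorname{gr}_\sigma(E,\varphi)\big).$$
The reduction $\sigma$ is obtained by composing $\varphi$ with the morphism $S_s\to H/P_s$. Since $S_s$ is open, $\Gamma$ is defined on families, and $\Gamma\Psi\cong\mathrm{id}$.

By Lemma 3.2(a) and Step 4, $\Gamma(E,\varphi)$ is semistable. If $(E,\varphi)$ is polystable, then $(s,\sigma)$ splits, so $\Psi\Gamma(E,\varphi)\cong(E,\varphi)$. In that case $\Gamma(E,\varphi)$ is polystable by Step 4. Thus $\Psi$ and $\Gamma$ are inverse bijections on isomorphism classes of polystable pairs.

It remains to compare scheme structures. Take a family of semistable pairs attaining the bound, over a base $T$. Acting by a cocharacter proportional to $-s$ gives a family over $T\times\mathbb A^1$. Away from $T\times\{0\}$ it is the pullback of the original family, and over $T\times\{0\}$ it is the image of that family under $\Psi\Gamma$.

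Hence any natural transformation from the moduli functor to a separated scheme is unchanged by composition with $\Psi\Gamma$. Since also $\Gamma\Psi\cong\mathrm{id}$, the scheme $\mathcal M_\zeta$ corepresents families of semistable $(C,V)$-pairs via $\Psi$. This proves Theorem B. ∎

### Sharpness in Theorem A

The trivial $C$-bundle with $\psi=0$ is polystable. Its image under $\Psi$ is a polystable pair attaining the bound.

The degrees $d(E)$ of semistable pairs lie in a lattice and in $-(2g-2)\Pi$, so their convex hull is a polytope. It has the same support function as $-(2g-2)\Pi$ in every rational direction. The two polytopes therefore coincide. ∎

## 5. Proof of Theorem C

Part 1 follows from Theorems A and B with $\zeta=\pm\zeta_0$, once we know that $\kappa r(\zeta_0)=\operatorname{rk}_T$. We prove this equality along with part 2. The following criterion identifies $\mathcal O_\zeta$.

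**Lemma 5.1.** *Let $(h,e,f)$ be a graded triple and $c>0$ a rational number. Suppose that $s=\zeta-ch$ satisfies $[s,e]=0$ and $W^f\subset W^{s\le0}$. Then $e\in\mathcal O_\zeta$, and $s$ is the orthogonal projection of $\zeta$ onto $\mathfrak c$.*

*Proof.* Since $\zeta$ is central, $L_s=L_h$. Lemma 2.2 gives $e\in Z_s$. So $Y_s$ contains a neighbourhood of $e$ in $e+W^f$. By (2.1), $S_s$ is the open stratum.

By Lemma 2.1(a), $e_s\in\overline{L_he}\subset W^{h=2}$. Hence $h-h_s$ commutes with $e_s$. It is therefore orthogonal to $h_s=[e_s,f_s]$, and also to $\zeta-s=ch$ by (2.2). Since $h$ and $h_s$ are commuting real elements, $h=h_s$.

By (2.1), both $e$ and $e_s$ lie in the open $L_h$-orbit of $W^{h=2}$. So the two triples are $L_s$-conjugate, and Proposition 2.3 applies. ∎

**Part 2.** Here $[\mathfrak g_0,e]=\mathfrak g_1$ and $[f,\mathfrak g_{1-m}]=0$. So $W^f=\mathfrak g_{1-m}$ by (2.1).

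Put $s=\zeta_0-h/2$, which commutes with $e$. As observed in [GG], $(\operatorname{ad}e)^{2m-1}=0$, so the eigenvalues of $\operatorname{ad}h$ are at least $2(1-m)$. Thus $s$ has nonpositive weights on $\mathfrak g_{1-m}$, and its kernel there is the stated space $V$.

Lemma 5.1 gives $e\in\mathcal O_{\zeta_0}$, so $\kappa r(\zeta_0)=\operatorname{rk}_T$. Theorem B applies with $V=V_{2m-2}$, so the twist is $K^m$.

In the JM-regular case, $s=0$ and $V=\mathfrak g_{1-m}$. The $C$-equivariant map $(\operatorname{ad}e)^{m-1}$ identifies this space with the space called $V$ in [GG], and it identifies $\Gamma$ with their Cayley map.

**Part 3.** Here $[\mathfrak g_0,e]=\mathfrak g_{-2}$ and $[f,\mathfrak g_1]=0$, so $W^f=\mathfrak g_1$. Since $(\operatorname{ad}e)^2\mathfrak g_1\subset\mathfrak g_{-3}=0$, the weights of $h$ on $\mathfrak g_1$ lie in $\{0,-1\}$.

The element $s=-\zeta_0-h$ commutes with $e$. It acts on these two weight spaces by $-1$ and $0$ respectively. So Lemma 5.1 applies to $\zeta=-\zeta_0$. We get $V=V_1=\mathfrak g_1^{h=-1}$, with twist $K^{3/2}$. Since $(s,h)=0$, we have $r(-\zeta_0)=(h,h)/2$.

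**Part 4.** Write $\mathbb C^n=U_0\oplus\dots\oplus U_{m-1}$, so that $W=\bigoplus_{j\in\mathbb Z/m}\operatorname{Hom}(U_j,U_{j+1})$. Up to an additive constant, $\zeta_0$ acts on $U_j$ by $j$, and $\kappa(\zeta_0,x)=2\operatorname{tr}(\zeta_0x)$. By Theorem A, we must maximise $-\operatorname{tr}(\zeta_0h)$ over graded triples.

A nilpotent $e\in W$ has a homogeneous Jordan basis. Consider a Jordan string $u_1\mapsto\dots\mapsto u_\ell$ with $u_i\in U_{j_i}$ and $0\le j_i<m$. We may take $hu_i=(2i-\ell-1)u_i$. By summation by parts, the string contributes
$$\sum_{i=1}^{\ell-1}i(\ell-i)(j_i-j_{i+1})=m\sum_{i<\ell,\ j_i=m-1}i(\ell-i)-\binom{\ell+1}3.$$
So a string that never passes from $U_{m-1}$ to $U_0$ contributes at most $0$. A string through $U_{m-a},\dots,U_{m-1},U_0,\dots,U_{b-1}$ contributes
$$w(a,b)=mab-\binom{a+b+1}3.$$

Any choice of pairs $(a,b)\le(a_k,b_k)$, one for each $k$, is realised by a nilpotent element: build the $k$-th string from the $k$-th basis vectors of the blocks. This proves that $\max\tau$ is at least the stated value.

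For the reverse inequality, take $e\in\mathcal O_{-\zeta_0}$. The matrix $e^m\in\mathfrak h$ commutes with $s$ and $e$, so it lies in $\mathfrak c$ by Lemma 2.1(b). It has $h$-weight $2m$, so $e^m=0$. Thus every string has length at most $m$ and passes from $U_{m-1}$ to $U_0$ at most once. Discard the strings that never do.

For integers $a,b\ge1$ we have
$$\binom{a+b}2-(2a-1)b=\tfrac12(a-b)(a-b-1)\ge0.$$
If $a>m/2$, it follows that
$$w(a,b)-w(a-1,b)=mb-\binom{a+b}2\le0.$$
The same holds with $a$ and $b$ exchanged. So we can shorten the strings until $a,b\le m/2$ without decreasing the total.

In this range the mixed differences of $w$ are nonnegative:
$$w(a+1,b+1)-w(a+1,b)-w(a,b+1)+w(a,b)=m-a-b-1\ge0.$$
Hence the total does not decrease if we sort the values of $a$ and the values of $b$ in decreasing order and pair them accordingly. By counting dimensions, the $k$-th largest $a$ is at most $a_k$, and the $k$-th largest $b$ is at most $b_k$. This gives the reverse inequality. ∎
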